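\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title[Local Near-Field Data and Rough Potentials]{Rough Electric Potentials from Local Near-Field Data:\\ A Corrected Theorem with a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{counter}{Counterexample}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
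\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
A theorem of Ca\~nizares asserts that, outside a countable set of large energies, two rough compactly supported potentials are distinguished by point sources and detectors placed on any two pieces of hypersurface. We show that this is false without a further hypothesis, because of a reflection symmetry. We then prove it for the same potentials, outside a discrete set of energies, under a condition on only one of the two hypersurfaces. The condition holds whenever the Runge approximation on which the original argument rests is true. The proof continues the data to negative energies, where one integration by parts replaces the Carleman estimates, the Bourgain spaces and the averaging argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$. The potentials in this paper are the real, compactly supported distributions
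\begin{equation}\label{V}
V=V^0+\chi^2D^sg+\alpha\dd\sigma
\end{equation}
studied by Ca\~nizares in \cite{Can}. Here $V^0\in L^{d/2}(\Rd)$ has compact support, $\chi\in\Cc_c^\infty(\Rd)$, $g\in L^\infty(\Rd)$, and $D^s$ is the Fourier multiplier $|\xi|^s$ with $s<1$. In the last term, $\mathrm{d}\sigma$ is the surface measure of a compact Lipschitz hypersurface $\Gamma$, and $\alpha\in L^\infty(\Gamma)$.

A source of energy $\lambda>0$ at a point $y\notin\supp V$ emits the wave $u_{in}(x,y)=\Phi_\lambda(x-y)$, where $\Phi_\lambda$ is the radiating solution of $(\Delta+\lambda)\Phi_\lambda=\delta_0$. The scattered wave is defined by
\begin{equation}\label{S}\tag{S}
\begin{cases}
(\Delta+\lambda-V)\,u_{sc}(\cdot,y)=Vu_{in}(\cdot,y)&\text{in }\Rd,\\
u_{sc}(\cdot,y)\text{ is radiating}.
\end{cases}
\end{equation}
We call $u$ \emph{radiating} if $\partial_{|x|}u-i\lambda^{1/2}u=o(|x|^{(1-d)/2})$ uniformly as $|x|\to\infty$. We call a set of energies \emph{discrete} if it has no accumulation point in $(0,\infty)$; such a set is countable. Section \ref{sect:direct} gives the following form of well-posedness, which is all that we need.

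\begin{introthm}\label{thm:direct}
Let $V$ be as in \eqref{V}. For all $\lambda>0$ outside a discrete set, and all $y\notin\supp V$, problem \eqref{S} has exactly one solution in $H^1_{\mathrm{loc}}(\Rd)$.
\end{introthm}

The scattered waves of \cite{Can} belong to $H^1_{\mathrm{loc}}(\Rd)$, so they coincide with these.

Caro and Garc\'ia \cite{CG} solved the inverse problem for $V^0+\alpha\dd\sigma$ with sources and detectors on a whole sphere. Lakshtanov and Vainberg \cite{LV} had treated bounded potentials with data on a closed surface that does not surround them. The main result of \cite{Can}, its Theorem 2, concerns local data. It states that, given $V_1,V_2$ as in \eqref{V} and any two pieces $\Sigma_1,\Sigma_2$ of $\Cc^2$ hypersurface away from their supports, the implication
\begin{equation}\label{U}\tag{U}
u_{sc,1}|_{\Sigma_1\times\Sigma_2}=u_{sc,2}|_{\Sigma_1\times\Sigma_2}\implies V_1=V_2
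\end{equation}
holds for all large $\lambda$ outside a countable set. \emph{In this generality the statement is false.}

\begin{counter}
Let $\varrho(x',x_d)=(x',-x_d)$. Take a real smooth $V_1$, supported in the unit ball, such that $V_2=V_1\circ\varrho$ differs from $V_1$. Let $\Sigma_1,\Sigma_2$ be discs in the hyperplane $\{x_d=0\}$, far from that ball. If $y\in\Sigma_2$, then $u_{in}(\varrho x,y)=u_{in}(x,y)$, so $u_{sc,1}(\varrho x,y)$ solves \eqref{S} for $V_2$. Hence $u_{sc,2}(x,y)=u_{sc,1}(\varrho x,y)=u_{sc,1}(x,y)$ for $x\in\Sigma_1$. Thus \eqref{U} fails at every energy at which the scattered waves are defined.
\end{counter}

Some hypothesis on the hypersurfaces is therefore unavoidable. Write $\K=\supp V_1\cup\supp V_2$, and let $E$ be the unbounded component of $\Rd\setminus\K$. Sections \ref{sect:ortho} and \ref{sect:waves} prove the following corrected theorem.

\begin{introthm}\label{thm:inverse}
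Let $d\geq3$, let $V_1,V_2$ be as in \eqref{V}, and let $\Sigma_1,\Sigma_2\subset\Rd\setminus\K$ be non-empty relatively open pieces of $\Cc^2$ hypersurfaces. Assume that at least one of them, call it $\Sigma$, satisfies at least one of these conditions:
\begin{enumerate}
\item[(a)] some affine tangent hyperplane of $\Sigma$ misses the convex hull of $\K$;
\item[(b)] for uncountably many $\lambda>0$, no non-zero radiating solution of $(\Delta+\lambda)w=0$ in $E$ vanishes on $\Sigma\cap E$.
\end{enumerate}
Then \eqref{U} holds for all $\lambda>0$ outside a discrete set.
\end{introthm}

Condition (a) holds for any piece of the boundary of a convex domain containing $\K$. Condition (b) holds if $\Sigma\cap E$ is not contained in the zero set of a non-zero real-analytic function on $E$. It also follows from the Runge approximation property asserted in \cite{Can}, as we show in appendix \ref{ap:runge}, where we locate the error in the proof of that property. The original argument needs that property for both hypersurfaces, so Theorem \ref{thm:inverse} covers every configuration in which that argument could work. We leave out only the case in which both hypersurfaces fail both conditions. That case contains the counterexample, and we do not classify it further.

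The proof in \cite{Can} uses resolvent estimates of Agmon--H\"ormander and Kenig--Ruiz--Sogge type, layer potentials for a Neumann problem, a Runge approximation with interior regularity, complex geometrical optics solutions built on the Carleman estimate of Caro and Rogers \cite{CR}, and the averaging method of Haberman and Tataru \cite{HT}. We use none of these. Our starting point is that the data are meromorphic in $\tau=-i\lambda^{1/2}$. If they agree on a non-discrete set of energies, they also agree at the negative energies $-\tau^2$, with $\tau$ real and large, where the equation is coercive. In section \ref{sect:ortho} we use (a) or (b) to show that the difference of the scattered waves has compact support, which gives an integral identity. In section \ref{sect:waves} we let $\tau\to\infty$ in that identity. We find that $V_1-V_2$ integrates to zero along the half-lines issuing from the sources, and this forces $V_1=V_2$.

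These steps have precedents. Recovering a potential from a high-energy limit goes back to Faddeev \cite{Fad}. The closest argument we know is that of Qiu, Xu and Zhao \cite{QXZ}, who continue near-field data to imaginary frequencies and obtain half-line integrals. They treat $\Cc^1$ potentials in $\R^3$, with incident plane waves and detectors on a whole sphere. Our weighted identity is Agmon's \cite{Agm}. The reflection ambiguity and conditions like (a) are familiar for spherical means \cite{AQ}, and our use of (a) adapts the wave equation method of Finch, Patch and Rakesh \cite{FPR} and of Ambartsoumian and Kuchment \cite{AK}. The last step is a version for distributions of the uniqueness theorem for the divergent beam transform \cite{HSSW}, which we prove using the idea behind Tuy's formula \cite{Tuy}.

\begin{remark}
As in the statement in \cite{Can}, the potentials and the hypersurfaces are fixed before the exceptional set is chosen. Our proof depends on this order of quantifiers. The argument of \cite{Can} aims to identify the exceptional energies as Neumann eigenvalues, whereas we only show that they form a discrete set. In particular we do not obtain uniqueness at an energy prescribed in advance, as \cite{CG} does for global data.
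\end{remark}

\section{Direct Scattering}\label{sect:direct}

Here we construct the scattered wave as a meromorphic function of the frequency. The pairing $\pair{\cdot,\cdot}$ is bilinear, and function spaces are over $\Rd$ unless we say otherwise.

\subsection{The potential and the resolvent at negative energies}
The structure of \eqref{V} is used only through the next estimate.

\begin{lemma}\label{lem:V}
For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for $u,v\in\Cc_c^\infty(\Rd)$,
\begin{equation}\label{eq:small}
|\pair{V,uv}|\leq\big(\varepsilon\norm{u}_{H^1}+C_\varepsilon\norm{u}_{L^2}\big)\norm{v}_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities of H\"older and Sobolev give
\[
|\pair{V^0,uv}|\leq C\norm{V^0\mathbf{1}_{\{|V^0|>N\}}}_{L^{d/2}}\norm{u}_{H^1}\norm{v}_{H^1}+N\norm{u}_{L^2}\norm{v}_{L^2},
\]
and we take $N$ large. For $\alpha\dd\sigma$, combine Young's inequality with the trace inequality $\norm{u}_{L^2(\Gamma)}^2\lesssim\norm{u}_{L^2}\norm{u}_{H^1}$.

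If $0<s<1$, then $D^sf(x)=c\int(f(x)-f(x+h))|h|^{-d-s}\dd h$. Splitting the integral at $|h|=\delta$ gives
$\norm{D^sf}_{L^1}\lesssim\delta^{1-s}\norm{\nabla f}_{L^1}+\delta^{-s}\norm{f}_{L^1}$. Therefore
\[
|\pair{g,D^s(\chi^2uv)}|\lesssim\delta^{1-s}\norm{u}_{H^1}\norm{v}_{H^1}+\delta^{-s}\norm{u}_{L^2}\norm{v}_{L^2},
\]
and we take $\delta$ small. If $s\leq0$, then $D^sg$ is locally bounded whenever it is defined: its low-frequency part is smooth, and its high-frequency part is the convolution of $g$ with a finite measure. In that case $\chi^2D^sg$ can be included in $V^0$.
\end{proof}

Multiplication by $V$ thus extends to a symmetric operator from $H^1$ to $H^{-1}$. The distribution $Vu$ is supported in $\supp V$ and depends only on the values of $u$ near that set. By \eqref{eq:small} and Rellich's compactness theorem, the operator is compact. Also by \eqref{eq:small}, there is $\tau_0\geq1$ such that
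\begin{equation}\label{eq:coercive}
\norm{\nabla u}_{L^2}^2+\pair{Vu,\bar u}+\tau_0^2\norm{u}_{L^2}^2\geq\tfrac12\norm{u}_{H^1}^2,\qquad u\in H^1.
\end{equation}
For $\re\tau>\tau_0$, multiplying by $\bar\tau$ as in \cite{BH} gives
\[
\re\big(\bar\tau\pair{(-\Delta+V+\tau^2)u,\bar u}\big)
=(\re\tau)\big(\norm{\nabla u}_{L^2}^2+\pair{Vu,\bar u}+|\tau|^2\norm{u}_{L^2}^2\big)\geq\tfrac12\norm{u}_{H^1}^2.
\]
By the Lax--Milgram lemma, the resolvent
\begin{equation}\label{eq:resolvent}
R(\tau)=(-\Delta+V+\tau^2)^{-1}:H^{-1}\to H^1\quad\text{exists, and}\quad\norm{R(\tau)}\leq2|\tau|.
\end{equation}
It is symmetric, and holomorphic in $\re\tau>\tau_0$.

\subsection{The analytic Fredholm alternative}
Let $\Pi=\mathbb{C}\setminus(-\infty,0]$ and $\nu=d/2-1$. For $\tau\in\Pi$, a fundamental solution of $-\Delta+\tau^2$ is
\[
G_\tau(x)=(2\pi)^{-d/2}(\tau/|x|)^\nu K_\nu(\tau|x|),
\]
and $\Phi_\lambda=-G_\tau$ when $\tau=-i\lambda^{1/2}$. We write $G_\tau^y=G_\tau(\cdot-y)$. Here and below $K_\mu$ and $I_\mu$ are the modified Bessel functions. They satisfy \cite[\S10.40]{NIST}
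\begin{equation}\label{eq:bessel}
(2z/\pi)^{1/2}e^{z}K_\mu(z)\to1,\qquad(2\pi z)^{1/2}e^{-z}I_\mu(z)\to1\qquad\text{as }|z|\to\infty,
\end{equation}
uniformly in $|\arg z|\leq\pi/2$ and in $|\arg z|\leq\pi/4$, respectively.

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Let $\eta\in\Cc_c^\infty(\Rd)$ equal $1$ on a large ball centred at the origin. Then $(1-\Delta)(\eta G_\tau)=\delta_0+k_\tau$, where $k_\tau=(1-\tau^2)\eta G_\tau-[\Delta,\eta]G_\tau$ is holomorphic in $\Pi$ with values in $L^1$. Hence
\[
f\mapsto(\eta G_\tau)*f=(1-\Delta)^{-1}(f+k_\tau*f)
\]
is a holomorphic family of operators from $H^{-1}$ to $H^1$. Let $\mathcal{X}$ be the closed subspace of $H^{-1}$ of distributions supported in $\supp V$. It follows that $G_\tau*f\in H^1_{\mathrm{loc}}$ for $f\in\mathcal{X}$, and that $A(\tau)f=V(G_\tau*f)$ is a holomorphic family of compact operators on $\mathcal{X}$.

If $\re\tau>\tau_0$ and $f+A(\tau)f=h$, then $G_\tau*f$ lies in $H^1$ and solves $(-\Delta+V+\tau^2)u=h$. Thus
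\begin{equation}\label{eq:inverse}
G_\tau*f=R(\tau)h,\qquad f=h-VR(\tau)h.
\end{equation}
In particular $I+A(\tau)$ is injective, hence invertible, for these $\tau$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, it is invertible outside a set with no accumulation point in $\Pi$, and the inverse is meromorphic in $\Pi$. For $y\notin\supp V$ we define
\begin{equation}\label{eq:u}
u(\cdot,y;\tau)=G_\tau*f,\qquad f=(I+A(\tau))^{-1}VG_\tau^y.
\end{equation}

Now let $\tau=-i\lambda^{1/2}$. A radiating solution of the Helmholtz equation in all of $\Rd$ is zero. So any solution $u\in H^1_{\mathrm{loc}}$ of \eqref{S} equals $G_\tau*f$, with $f=-(\Delta+\lambda)u\in\mathcal{X}$. A function of this form solves \eqref{S} exactly when $f+A(\tau)f=VG_\tau^y$. Hence, outside a discrete set of energies, \eqref{eq:u} is the unique solution.
\end{proof}

We record two consequences. First, for $x,y\notin\supp V$, the number $u(x,y;\tau)=\pair{f,G_\tau^x}$ is a meromorphic function of $\tau\in\Pi$. Second, for $\re\tau>\tau_0$, formula \eqref{eq:inverse} gives
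\begin{equation}\label{eq:negative}
u(\cdot,y;\tau)=R(\tau)VG_\tau^y,\qquad u(x,y;\tau)=\pair{(V-VR(\tau)V)G_\tau^y,G_\tau^x}.
\end{equation}
The last expression is symmetric in $x$ and $y$. By continuation, the reciprocity relation $u(x,y;\tau)=u(y,x;\tau)$ holds throughout $\Pi$.

\section{Unique continuation and Alessandrini identity}\label{sect:ortho}

Let $u_j$ be the function \eqref{eq:u} for the potential $V_j$, and let $\tau_0$ be valid for both potentials. The goal of this section is the following identity.

\begin{prop}\label{prop:ortho}
Let $\Sigma_1$ satisfy \textup{(a)} or \textup{(b)}, and let $y\notin\K$. Suppose that the meromorphic functions $u_1(x,y;\cdot)$ and $u_2(x,y;\cdot)$ coincide for each $x\in\Sigma_1$. Then, for real $\tau>\tau_0$ and every $b\in\Cc^\infty(\Rd)$ with $\Delta b=\tau^2b$,
\begin{equation}\label{eq:ortho}
\pair{(V_1-V_2)G_\tau^y,b}=\pair{V_1u_1(\cdot,y;\tau)-V_2u_2(\cdot,y;\tau),b}.
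\end{equation}
\end{prop}

Under (b) the proof takes a few lines. Under (a) it requires a lemma on the free wave equation.

\subsection{Waves that vanish on a hypersurface}
We use two classical facts about smooth solutions of $\partial_t^2U=\Delta U$.

\emph{Finite speed of propagation.} Let $\mathcal{O}$ be a Lipschitz domain, and let $U$ be a solution on $\R\times\overline{\mathcal{O}}$ that vanishes for $t\leq0$. Let $C=\{t+|x-x_0|<t_0\}$ be a backward cone. If $U=0$ on $C\cap(\R\times\partial\mathcal{O})$, then $U=0$ on $C\cap(\R\times\mathcal{O})$. Indeed, the energy in the time slices of the latter set is non-increasing.

\emph{Holmgren's theorem for convex sets} \cite[Theorem 8.6.8]{Hor}. Let $X_1\subset X_2\subset\R^{1+d}$ be open and convex. Suppose that every characteristic hyperplane $\{t+\omega\cdot x=p\}$, $\omega\in\Sd$, that meets $X_2$ also meets $X_1$. Then a solution in $X_2$ that vanishes in $X_1$ vanishes in $X_2$.

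\begin{lemma}\label{lem:wave}
Let $\Hs=\{x_d>-\delta\}$ with $\delta>0$. Let $\psi$ be a $\Cc^2$ function near $0\in\R^{d-1}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. Suppose that $U\in\Cc^\infty(\R\times\overline{\Hs})$ solves the wave equation, vanishes for $t\leq0$, and satisfies $U(t,x',\psi(x'))=0$ for all $t$ and all $x'$ in a fixed neighbourhood of $0$. Then $U=0$.
\end{lemma}

\begin{proof}
Put $C_T=\{(t,x):t+|x|<T\}$. If $U\neq0$, there is a largest $T\geq0$ such that $U=0$ on $C_T\cap(\R\times\overline{\Hs})$. We will find a larger one. Set
\[
\varepsilon=\frac{\delta}{2(T+\delta)},\qquad c=1-\frac{\varepsilon^2}{2}.
\]
Take $r\in(0,\delta)$ so small that, for $|x'|\leq r$, the hypothesis on $U$ applies and $|\psi(x')|\leq\varepsilon|x'|$, and that $B_+=\{|x|<r,\ x_d>\psi(x')\}$ is a Lipschitz domain. We claim that
\begin{equation}\label{eq:delay}
U(t,x)=0\qquad\text{if }x\in\overline{B_+}\text{ and }t<T-c|x|.
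\end{equation}
By finite speed of propagation in $\Hs$, it is enough to check that $t_1+|z-x|\geq T-c|x|$ whenever $z\in\partial\Hs$ and $U(t_1,z)\neq0$. At such a point, $t_1>0$ and $t_1\geq T-|z|$. If $|z|\geq T+\delta$, then $t_1+|z-x|>T$. Otherwise $\theta=z/|z|$ has $\theta_d\leq-2\varepsilon$, while $x_d\geq-\varepsilon|x|$. So for $x\neq0$ the unit vectors $\theta$ and $x/|x|$ are at least $\varepsilon$ apart. This gives $x\cdot\theta\leq c|x|$, and
\[
t_1+|z-x|\geq T-|z|+(z-x)\cdot\theta\geq T-c|x|.
\]
The claim follows.

Let $T'=T+(1-c)r$. Then $U=0$ on $C_{T'}\cap(\R\times\partial B_+)$: on the graph of $\psi$ by hypothesis, and on $|x|=r$ by \eqref{eq:delay}. Finite speed of propagation in $B_+$ gives $U=0$ on $C_{T'}\cap(\R\times B_+)$. This set contains the open convex set
\[
X_1=C_{T'}\cap\{|x|<r,\ x_d>|x'|\}.
\]
Let $X_2=C_{T'}\cap(\R\times\Hs)$. If $\{t+\omega\cdot x=p\}$ meets $X_2$, then $p<T'$. It then contains the point $(p-\omega\cdot x,x)$, which lies in $X_1$ when $x$ is small and $x_d>|x'|$. By Holmgren's theorem, $U=0$ on $X_2$. Since $T'>T$, this is a contradiction.
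\end{proof}

\subsection{Proof of proposition \ref{prop:ortho}}
Let $w_\tau=u_1(\cdot,y;\tau)-u_2(\cdot,y;\tau)$. It solves $\Delta w_\tau=\tau^2w_\tau$ in $E$, so it is real-analytic there, and it vanishes on $\Sigma_1$. We first show that $w_\tau=0$ in $E$.

Suppose that (b) holds. Then $w_\tau=0$ in $E$ for uncountably many values $\tau=-i\lambda^{1/2}$. For each $x\in E$, the meromorphic function $\tau\mapsto w_\tau(x)$ is therefore zero.

Suppose that (a) holds. Choose Euclidean coordinates in which $\Sigma_1$ is tangent to $\{x_d=0\}$ at the origin and $\K\subset\{x_d\leq-2\delta\}$, with $\delta>0$. Then $\overline{\Hs}\subset E$. By \eqref{eq:bessel} and the identity $(z^{-\nu}K_\nu)'=-z^{-\nu}K_{\nu+1}$, the $\Cc^1$ norm of $G_\tau^y$ near $\K$ is polynomially bounded in $\re\tau>\tau_0$. By \eqref{eq:resolvent} and \eqref{eq:negative}, so is $\norm{w_\tau}_{H^1}$. By interior elliptic estimates, so is every $x$-derivative of $w_\tau$, locally uniformly in $E$. Hence
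\[
U(t,x)=\int_{\re\tau=\tau_0+1}e^{t\tau-\sqrt\tau}\,w_\tau(x)\dd\tau
\]
is a smooth solution of the wave equation in $\R\times E$. It vanishes for $x\in\Sigma_1\cap E$. It also vanishes for $t\leq0$, as one sees by moving the contour to the right. Lemma \ref{lem:wave} gives $U=0$ in $\R\times\Hs$. By Fourier inversion, $w_\tau=0$ in $\Hs$ when $\re\tau=\tau_0+1$. Analyticity in $x$ and in $\tau$ then gives $w_\tau=0$ in $E$.

In both cases $w_\tau$ has compact support, so $\pair{(-\Delta+\tau^2)w_\tau,b}=0$. This is \eqref{eq:ortho}, because $(-\Delta+\tau^2)u_j=V_jG_\tau^y-V_ju_j$.\qed

\section{Spherical waves and proof of theorem \ref{thm:inverse}}\label{sect:waves}

We will choose $b$ in \eqref{eq:ortho} to be a spherical wave whose growth cancels the decay of $G_\tau^y$. The first lemma below shows that the right-hand side is then negligible as $\tau\to\infty$. The second shows that the limit of the left-hand side determines $V_1-V_2$.

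\subsection{The remainder and the divergent beam transform}

\begin{lemma}\label{lem:born}
Let $V$ be as in \eqref{V}, let $y\notin\supp V$, and write $r=|x-y|$. For large real $\tau$, let $a_\tau$ be smooth functions on a fixed neighbourhood of $\supp V$, uniformly bounded in $\Cc^1$. If $v_\tau=R(\tau)(Ve^{-\tau r}a_\tau)$, then $e^{\tau r}Vv_\tau\to0$ in $H^{-1}$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Let $\varphi=\min(r,L)$, with $L$ so large that $\varphi=r$ near $\supp V$. Put $w=e^{(\tau-1)\varphi}v_\tau\in H^1$. Test the equation for $v_\tau$ against $e^{(\tau-1)\varphi}\bar w$ and take real parts:
\[
\norm{\nabla w}_{L^2}^2+\pair{Vw,\bar w}+\int\big(\tau^2-(\tau-1)^2|\nabla\varphi|^2\big)|w|^2=\re\pair{Ve^{-r}a_\tau,\bar w}.
\]
Since $|\nabla\varphi|\leq1$, inequalities \eqref{eq:small} and \eqref{eq:coercive} give
\[
\tfrac12\norm{w}_{H^1}^2+(2\tau-1-\tau_0^2)\norm{w}_{L^2}^2\leq C\norm{w}_{H^1},
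\]
with $C$ independent of $\tau$. So $w$ stays bounded in $H^1$ and tends to zero in $L^2$. By \eqref{eq:small}, $Vw\to0$ in $H^{-1}$. Finally, $e^{\tau r}Vv_\tau=e^{r}Vw$.
\end{proof}

\begin{lemma}\label{lem:beam}
Let $q$ be a compactly supported distribution, and let $y:[0,1]\to\Rd\setminus\supp q$ be a $\Cc^1$ curve with $y(0)\neq y(1)$. Suppose that $\pair{q,h(\cdot-y(t))}=0$ for all $t$ and all $h\in\Cc^\infty(\Rd\setminus\{0\})$ that are positively homogeneous of degree $1-d$. Then $q=0$.
\end{lemma}

\begin{proof}
We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$. Choose a non-empty open set $O\subset\Sd$ and a non-empty open interval $J$ such that $J\subset(y(0)\cdot\omega,\,y(1)\cdot\omega)$ for all $\omega\in O$. Given $\beta\in\Cc_c^\infty(O)$ and $\phi\in\Cc_c^\infty(J)$, define
\[
m_t(\rho\omega)=\rho^{-1}\beta(\omega)\,\phi(y(t)\cdot\omega)\;y'(t)\cdot\omega,\qquad\rho>0,\quad\omega\in\Sd.
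\]
The substitution $p=y(t)\cdot\omega$ shows that
\[
\int_0^1e^{i\rho\,y(t)\cdot\omega}m_t(\rho\omega)\dd t=\rho^{-1}\beta(\omega)\widehat\phi(-\rho).
\]
Each $m_t$ is locally integrable, homogeneous of degree $-1$, and smooth away from the origin. So $h_t=\widehat{m_t}$ is homogeneous of degree $1-d$ and smooth away from the origin \cite[Theorems 7.1.16 and 7.1.18]{Hor}, with bounds uniform in $t$. If $q_\varepsilon\in\Cc_c^\infty$ is a standard mollification of $q$, Fubini's theorem gives
\[
\int_0^1\pair{q_\varepsilon,h_t(\cdot-y(t))}\dd t=\int_O\beta(\omega)\int_0^\infty\widehat{q_\varepsilon}(\rho\omega)\,\widehat\phi(-\rho)\,\rho^{d-2}\dd\rho\dd\omega.
\]
Let $\varepsilon\to0$. The left-hand side tends to zero by hypothesis, since the curve stays at a positive distance from $\supp q$. Dominated convergence applies on the right, since $\widehat q$ has polynomial growth. As $\beta$ is arbitrary, the inner integral, with $\widehat q$ in place of $\widehat{q_\varepsilon}$, vanishes for every $\omega\in O$.

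Now fix $\omega\in O$ and $\phi\neq0$, and apply this to the small translates of $\phi$. We find that
\[
F(p)=\int_0^\infty e^{ip\rho}\,\widehat q(\rho\omega)\,\widehat\phi(-\rho)\,\rho^{d-2}\dd\rho
\]
vanishes for small real $p$. The function $F$ is holomorphic in $\im p>0$ and continuous up to the real axis, so $F=0$ by Schwarz reflection. Hence $\widehat q(\rho\omega)\widehat\phi(-\rho)=0$ for $\rho>0$. The zeros of $\widehat\phi$ are isolated, so $\widehat q$ vanishes on the open cone over $O$. Since $\widehat q$ is real-analytic, $q=0$.
\end{proof}

\subsection{Proof of theorem \ref{thm:inverse}}
By reciprocity, we may assume that $\Sigma_1$ is the hypersurface that satisfies (a) or (b). Discard the discrete set of energies excluded by Theorem \ref{thm:direct} for $V_1$ or $V_2$. Let $Z$ be the set of remaining energies at which $u_{sc,1}=u_{sc,2}$ on $\Sigma_1\times\Sigma_2$. If $Z$ is discrete, we discard it too, and the theorem holds. So suppose that $Z$ has an accumulation point in $(0,\infty)$. We must show that $V_1=V_2$.

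By the identity theorem, $u_1(x,y;\cdot)=u_2(x,y;\cdot)$ in $\Pi$ for all $(x,y)\in\Sigma_1\times\Sigma_2$. Thus proposition \ref{prop:ortho} applies to each $y\in\Sigma_2$. Fix such a $y$, write $x=y+r\omega$ with $r>0$ and $\omega\in\Sd$, and let $Y$ be a spherical harmonic of degree $l$. Define
\begin{align*}
a_\tau&=(2\tau/\pi)^{1/2}\,e^{\tau r}\,r^{-\nu}K_\nu(\tau r),\\
b_\tau&=(2\pi\tau)^{1/2}\,e^{-\tau r}\,r^{-\nu}I_{\nu+l}(\tau r)\,Y(\omega).
\end{align*}
Then $G_\tau^y=c_\tau e^{-\tau r}a_\tau$ for a constant $c_\tau>0$. The function $b=e^{\tau r}b_\tau$ is the regular separated solution of $\Delta b=\tau^2b$, smooth in all of $\Rd$. By \eqref{eq:bessel}, and Cauchy's estimates in the variable $r$,
\[
a_\tau\to r^{(1-d)/2},\qquad b_\tau\to r^{(1-d)/2}\,Y(\omega)\qquad\text{in }\Cc^\infty(\Rd\setminus\{y\})\text{ as }\tau\to\infty.
\]
Put $v_{j,\tau}=c_\tau^{-1}u_j(\cdot,y;\tau)$. By \eqref{eq:negative}, this is the function of lemma \ref{lem:born} for the potential $V_j$. Dividing \eqref{eq:ortho} by $c_\tau$ gives
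\[
\pair{V_1-V_2,\,a_\tau b_\tau}=\pair{e^{\tau r}V_1v_{1,\tau}-e^{\tau r}V_2v_{2,\tau},\,b_\tau}.
\]
The right-hand side tends to zero by lemma \ref{lem:born}. Therefore
\[
\pair{V_1-V_2,\,r^{1-d}\,Y(\omega)}=0.
\]
Spherical harmonics span a dense subspace of $\Cc^\infty(\Sd)$, so this holds for every smooth $Y$ and every $y\in\Sigma_2$. Lemma \ref{lem:beam}, applied to an arc in $\Sigma_2$, gives $V_1=V_2$.\qed

\appendix

\section{The Runge approximation and condition (b)}\label{ap:runge}

This appendix compares Theorem \ref{thm:inverse} with \cite{Can}, and is not used in the proof. Let $V$ be $V_1$ or $V_2$, and put $u_{to}=u_{in}+u_{sc}$. Take bounded $\Cc^2$ domains with $\K\subset\Omega'\subset\subset\Omega$, such that $\Omega\setminus\overline{\Omega'}$ is connected and $\Sigma\subset\partial\Omega$. Proposition 3.4 of \cite{Can} asserts the following for all large $\lambda$ outside a countable set.
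\begin{enumerate}
\item[(R)] Every solution in $H^1(\Omega)$ of $(\Delta+\lambda-V)u=0$ is a limit in $L^2(\Omega')$ of single layer potentials $\int_\Sigma f(y)\,u_{to}(\cdot,y)\dd S(y)$, with $f\in\Cc_c(\Sigma)$.
\end{enumerate}

This fails when $V=0$ and $\Sigma$ lies in a hyperplane that meets $\Omega'$, since the single layer potentials are then even with respect to that hyperplane. The error is in Lemma 3.2 of \cite{Can}. The bound $|\partial_{\nu_x}u_{in}(x,y)|\lesssim|x-y|^{2-d}$ for the normal derivative is valid on $\partial\Omega$, but it is also applied on a small half-sphere centred at $y$, where the true size is $|x-y|^{1-d}$. The term lost in this way cancels the jump term on which the proof of (R) relies.

\begin{prop}
If \textup{(R)} holds for uncountably many $\lambda$, then $\Sigma$ satisfies \textup{(b)}.
\end{prop}

\begin{proof}
The set $\Rd\setminus\Omega'$ is connected, so it lies in $E$. Let (R) hold at the energy $\lambda$, and let $w$ be a radiating solution in $E$ that vanishes on $\Sigma$. Take a smooth function $\eta$ that is $0$ near $\Rd\setminus E$ and $1$ outside a compact subset of $\Omega'$. Then $h=(\Delta+\lambda)(\eta w)$ belongs to $\Cc_c^\infty(\Omega'\cap E)$. Green's formula and the radiation condition give
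\[
\int h(x)\,u_{to}(x,y)\dd x=w(y),\qquad y\notin\overline{\Omega'}.
\]
So $h$ annihilates the single layer potentials with density in $\Sigma$. By (R), it annihilates $u_{to}(\cdot,y)$ for every $y\notin\overline\Omega$. Thus $w=0$ outside $\overline\Omega$, and by analyticity $w=0$ in $E$.
\end{proof}

\end{document}
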